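\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[breaklinks,pdfstartview=FitH]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Ultrametric skeletons without trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the ultrametric skeleton theorem of Mendel and Naor, in a stronger form. Given $\e\in(0,1)$ and a Borel probability measure $\mu$ on a compact metric space $X$, we construct a probability measure $\nu$ whose support embeds into an ultrametric space with distortion $O(1/\e)$, such that $\nu(B(x,r))\le \mu(B(x,40r))^{1-\e}$ for every ball. The best previous bound on the dilation of the balls was $O(1/\e)$. The measure $\nu$ is a weak limit of measures obtained from $\mu$ by moving mass over shorter and shorter distances, and the estimate comes from a telescoping product.
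\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the following theorem.

\begin{theorem}\label{thm:main}
Fix $\e\in(0,1)$, a compact metric space $(X,d)$, and a Borel probability measure $\mu$ on $X$. One can find a compact set $S\subseteq X$ and a Borel probability measure $\nu$ supported on $S$ with the following properties.
\begin{enumerate}
\item $(S,d)$ embeds with distortion at most $320/\e$ into an ultrametric space.
\item For every $x\in X$ and $r\in[0,\infty)$,
\begin{equation}\label{eq:growth}
\nu(B(x,r))\le \mu(B(x,40r))^{1-\e}.
\end{equation}
\end{enumerate}
\end{theorem}

Here $B(x,r)$ is the closed ball of radius $r$ about $x$; the open ball will be written $B^\circ(x,r)$. A metric $\rho$ is an ultrametric if $\rho(x,y)\le\max\{\rho(x,z),\rho(y,z)\}$ for all $x,y,z$. An embedding with distortion at most $D$ amounts to an ultrametric $\rho$ on $S$ such that $d\le\rho\le Dd$.

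With the dilation factor $40$ replaced by some $C_\e\in(0,\infty)$, Theorem~\ref{thm:main} is the \emph{ultrametric skeleton theorem} of Mendel and Naor~\cite[Thm.~1.1]{MN-skeleton}. As they explain, it implies the sharp nonlinear Dvoretzky theorems for cardinality~\cite{MN07} and for Hausdorff dimension~\cite{MN-hausdorff}, as well as Talagrand's majorizing measures theorem~\cite{Tal87}. The order $1/\e$ of the distortion is optimal by~\cite{BLMN05}.

\subsection{Earlier proofs}\label{sec:earlier}
The proof in~\cite{MN-skeleton} gives $C_\e=e^{O(1/\e^2)}$. It rests on the covering theorem of~\cite{MN-hausdorff}, which is established by a long construction and pruning of trees. Using a decomposition lemma of Bartal~\cite{Bar21}, Mendel~\cite{Men22} found a simple argument for doubling spaces, with an extra factor in~\eqref{eq:growth} that depends on the doubling constant.

The closest earlier work, and the simplest earlier proof of the general case that we know of, is Mendel's recent paper~\cite[Thm.~3.1]{Men26}. For $t=\lceil 1/\e\rceil$ it gives distortion $16t$ and $C_\e=33t$. That proof starts from Bartal's lemma, which involves the largest mass that a cluster has in a ball of given radius. Repeated use of the lemma splits a cluster into \emph{envelopes} that contain well separated \emph{cores}, and recursion inside each core produces a tree. A probability flow on the tree gives each core the share of its envelope, and two inequalities for this flow, one of which involves Bartal's maximal mass, are proved by induction. Finally, the flow is extended to a measure on the boundary of the tree, the boundary is embedded in $X$, and balls are compared with cylinders.

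The proof below needs neither Bartal's lemma nor a tree. At each scale $r_k=20^{-k}$ we modify one probability measure on the whole space, and we keep no record of the clusters of earlier scales. The only inductive statement is the pointwise bound
\begin{equation}\label{eq:intro density}
\frac{d\nu_k}{d\mu}(y)\le \mu(B(y,r_k))^{-1/t}.
\end{equation}
Integrating~\eqref{eq:intro density} over a ball of radius $r_k/2$ gives the desired estimate for $\nu_k$ on that ball. The later steps move mass by less than $r_k/4$ in total, so the estimate passes to a weak limit. A single step consists of an averaging argument (Lemma~\ref{lem:piece}) repeated until the mass is used up. Apart from the AM-GM inequality and Fubini's theorem, we use only standard facts about weak convergence of probability measures on a compact metric space.

Several of the ingredients are known. Peeling off one cluster at a time goes back at least to~\cite{AP90}; we use it as in~\cite{Bar21,Men26}, and the idea of giving a core the mass of its envelope appears in~\cite{Men26}. The telescoping product of ratios of volumes of balls, and the use of the AM-GM inequality over the radii, come from the analysis in~\cite{MN07} of the random partitions of~\cite{CKR04,FRT04}. Lemma~\ref{lem:piece} is a one-cluster version of that analysis and of the weighted fragmentation lemma of Naor and Tao~\cite[Lem.~2.1]{NT12}. In its proof the random sequence of centers is replaced by one center and one level set, in the spirit of Namioka's argument~\cite{Nam64}. The ultrametric is defined in the usual way, as in~\cite[Lem.~2.2]{NT12}. What is new here is to apply the peeling to the current measure $\nu_k$, with a weight that depends only on $\mu$ and on the scale. This is what makes~\eqref{eq:intro density} available and the tree unnecessary.

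\subsection{The dilation factor}
Summing~\eqref{eq:growth} over a cover of $S$ yields the covering theorem of~\cite{MN-hausdorff} with an absolute dilation factor.

\begin{corollary}\label{cor:cover}
If countably many balls $\{B(x_i,r_i)\}_{i\in I}$ cover the set $S$ of Theorem~\ref{thm:main}, then $\sum_{i\in I}\mu(B(x_i,40r_i))^{1-\e}\ge 1$.
\end{corollary}

Question~1.6 of~\cite{MN-hausdorff} asks how the best dilation factor in this statement behaves as $\e\to0$. The uniform measure on two points shows that it is at least $1$. Thus, by Corollary~\ref{cor:cover}, it is of constant order, provided that one allows a larger universal constant in the distortion than the bound $9/\e$ of~\cite{MN-hausdorff}. We have not optimized the constants. Our distortion bound, $160t$, is also larger than that of~\cite{Men26}, and we do not address the lower bounds on $\nu$ that are obtained there.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

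Fix $(X,d,\mu)$ and set $t=\lceil 1/\e\rceil$, so that $2\le t\le 2/\e$. For $r>0$ and $y\in X$ write
$$
v_r(y)=\mu(B(y,r)).
$$
The function $v_r$ is upper semicontinuous, hence Borel. It is bounded away from zero on $\supp(\mu)$, since finitely many balls of radius $r/2$ centered in $\supp(\mu)$ cover $\supp(\mu)$. All measures on $X$ below are Borel measures supported on $\supp(\mu)$, and we divide by $v_r$ only on this set. The notation $\tau\le h\sigma$ means that $\tau(A)\le\int_A h\,d\sigma$ for every Borel set $A\subseteq X$.

The following lemma breaks a measure into small separated pieces, at a controlled cost in density and without moving mass far.

\begin{lemma}\label{lem:scale}
Fix $r>0$ and put $h=(v_{2r}/v_r)^{1/t}$. For every probability measure $\sigma$ supported on $\supp(\mu)$ there is a probability measure $\tau$ such that
\begin{enumerate}
\item[(a)] $\tau\le h\sigma$,
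\item[(b)] $\tau(B(x,R))\le\sigma(B(x,R+4r))$ for all $x\in X$ and $R\ge0$,
\item[(c)] $\supp(\tau)$ is covered by finitely many sets of diameter at most $4r$, any two of which are at distance at least $r/(2t)$ from each other.
\end{enumerate}
\end{lemma}

We first deduce the theorem from Lemma~\ref{lem:scale}, and then prove the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Rescale so that $\diam(X)\le1$, and put $r_k=20^{-k}$. Let $\nu_0=\mu$, and for $k\ge1$ let $\nu_k$ be the measure given by Lemma~\ref{lem:scale} with $\sigma=\nu_{k-1}$ and $r=r_k$. Since $X$ is compact, a subsequence of $\{\nu_k\}_{k=0}^\infty$ converges weakly to a probability measure $\nu$. Let $S=\supp(\nu)$.

We begin with~\eqref{eq:growth}. By (a) we have $\nu_k\le (v_{r_{k-1}}/v_{r_k})^{1/t}\nu_{k-1}$. Since $v_{r_0}\equiv1$, these inequalities telescope to
\begin{equation}\label{eq:density}
\nu_k\le v_{r_k}^{-1/t}\mu.
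\end{equation}
Fix $x\in X$ and $r\in(0,1/4)$. Choose $k\ge0$ with $r_{k+1}/4\le r<r_k/4$, and write $B=B(x,r_k/2)$, so that $B\subseteq B(x,40r)$. Every $y\in B$ satisfies $B\subseteq B(y,r_k)$, and hence $v_{r_k}(y)\ge\mu(B)$. Thus~\eqref{eq:density} gives $\nu_k(B)\le\mu(B)^{1-1/t}$, both sides being zero if $\mu(B)=0$. Since $\sum_{j>k}4r_j=4r_k/19<r_k/4$, repeated use of (b) shows that $\nu_n(B(x,r_k/4))\le\nu_k(B)$ for all $n\ge k$. The mass of an open set is lower semicontinuous under weak convergence, so
$$
\nu(B(x,r))\le\nu(B^\circ(x,r_k/4))\le\nu_k(B)\le\mu(B)^{1-1/t}\le\mu(B(x,40r))^{1-\e}.
$$
The case $r=0$ follows by letting $r\to0^+$. If $r\ge1/4$, then $B(x,40r)=X$ and~\eqref{eq:growth} is trivial.

It remains to bound the distortion. By (a), the closed set $\supp(\nu_k)$ has full $\nu_n$-measure for all $n\ge k$, and therefore it contains $S$. So by (c), for every $k\ge1$ there is a partition $\mathcal P_k$ of $S$ into sets of diameter at most $4r_k$ whose mutual distances are at least $r_k/(2t)$. Put also $\mathcal P_0=\{S\}$. For distinct $x,y\in S$ let $k\ge1$ be the least index for which $\mathcal P_k$ separates $x$ from $y$, and define $\rho(x,y)=4r_{k-1}$; set $\rho(x,x)=0$. A partition that separates $x$ from $y$ separates any $z\in S$ from one of them, so $\rho$ is an ultrametric. Since $x$ and $y$ are separated by $\mathcal P_k$ but not by $\mathcal P_{k-1}$,
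\begin{equation*}
d(x,y)\le 4r_{k-1}=\rho(x,y)=80r_k\le160t\,d(x,y)\le\frac{320}{\e}d(x,y).\qedhere
\end{equation*}
\end{proof}

To prove Lemma~\ref{lem:scale} we first find a single piece: a set $P$ which, when weighted by $h$, can hold all the mass of a neighborhood of itself.

\begin{lemma}\label{lem:piece}
Fix $r>0$, and put $\delta=r/(2t)$ and $h=(v_{2r}/v_r)^{1/t}$. For every nonzero finite measure $\sigma$ supported on $\supp(\mu)$ there are Borel sets $P\subseteq Q\subseteq X$ such that $\diam(Q)\le4r$, $B(y,\delta)\subseteq Q$ for all $y\in P$, and
\begin{equation}\label{eq:piece}
0<\sigma(Q)\le\int_P h\,d\sigma.
\end{equation}
\end{lemma}

\begin{proof}
By the AM-GM inequality, at every point of $\supp(\mu)$,
$$
\frac1t\sum_{j=0}^{t-1}\frac{v_{r+2j\delta}}{v_{r+2(j+1)\delta}}\ge\left(\frac{v_r}{v_{2r}}\right)^{1/t}=\frac1h.
$$
Multiplying by $h$ and integrating, we find $s\in[r,2r-2\delta]$ for which
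\begin{equation}\label{eq:radius}
\int_X h\,\frac{v_s}{v_{s+2\delta}}\,d\sigma\ge\sigma(X).
\end{equation}
For $x\in X$ and $u\in(0,\infty)$ define
$$
P_{x,u}=\left\{y\in B(x,s):\ v_{s+2\delta}(y)\le 1/u\right\},\qquad
Q_{x,u}=\left\{y\in B(x,s+\delta):\ v_{s+\delta}(y)\le 1/u\right\}.
$$
Then $\diam(Q_{x,u})\le4r$. If $y\in P_{x,u}$ and $d(y,z)\le\delta$, then $z\in B(x,s+\delta)$ and $B(z,s+\delta)\subseteq B(y,s+2\delta)$, so $z\in Q_{x,u}$. It therefore suffices to find $(x,u)$ for which these two sets satisfy~\eqref{eq:piece}.

Equip $X\times(0,\infty)$ with the product of $\mu$ and Lebesgue measure, and fix $y\in\supp(\mu)$. The pairs $(x,u)$ with $y\in P_{x,u}$ form the rectangle $B(y,s)\times(0,1/v_{s+2\delta}(y)]$, of measure $v_s(y)/v_{s+2\delta}(y)$. Those with $y\in Q_{x,u}$ form the rectangle $B(y,s+\delta)\times(0,1/v_{s+\delta}(y)]$, of measure $1$. By Fubini's theorem,
$$
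\iint\bigg(\int_{P_{x,u}}h\,d\sigma\bigg)d\mu(x)\,du=\int_X h\,\frac{v_s}{v_{s+2\delta}}\,d\sigma
\stackrel{\eqref{eq:radius}}{\ge}\sigma(X)=\iint\sigma(Q_{x,u})\,d\mu(x)\,du.
$$
The right-hand side is positive and finite, and the integrand on the left vanishes whenever $\sigma(Q_{x,u})=0$. Hence some pair $(x,u)$ satisfies $\int_{P_{x,u}}h\,d\sigma\ge\sigma(Q_{x,u})>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
Start with $Z_1=X$. As long as $\sigma(Z_i)>0$, let $P,Q$ be the sets given by Lemma~\ref{lem:piece} for the restriction of $\sigma$ to $Z_i$, and put
$$
P_i=P\cap Z_i,\qquad Q_i=Q\cap Z_i,\qquad Z_{i+1}=Z_i\setminus Q.
$$
The sets $Q_i$ are disjoint and have diameter at most $4r$. The sets $P_i\subseteq Q_i$ are nonempty by~\eqref{eq:piece}, and $d(P_i,P_j)\ge r/(2t)$ for $i<j$ because $P_j\subseteq Z_{i+1}$. Since $X$ is compact, the process stops after finitely many steps, say $m$, and then $\sum_{i=1}^m\sigma(Q_i)=1$. Now move the mass of each $Q_i$ into $P_i$, by setting
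$$
\tau=\sum_{i=1}^m c_i\mathbf 1_{P_i}h\sigma,\qquad\text{where}\qquad c_i=\frac{\sigma(Q_i)}{\int_{P_i}h\,d\sigma}.
$$
Since $\tau(P_i)=\sigma(Q_i)$ for all $i$, this is a probability measure. By~\eqref{eq:piece} we have $c_i\le1$, which gives~(a). If $P_i$ meets $B(x,R)$ then $Q_i\subseteq B(x,R+4r)$, and summing $\tau(P_i)=\sigma(Q_i)$ over these $i$ gives~(b). The closures of $P_1,\ldots,P_m$ are the sets required in~(c).
\end{proof}

\begin{remark}
The separation $r_k/(2t)$ between the pieces was used only to bound the distortion. The proof of~\eqref{eq:growth} used only (a) and (b), so it is irrelevant how many pieces a given ball meets. This is why the dilation factor does not depend on $\e$. In~\cite{MN-skeleton,Men26} the part of a ball that lies in $S$ is first enclosed in a ball of the ultrametric, which costs a factor of the order of the distortion.
\end{remark}

\end{document}
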